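# The query–update tradeoff for range indexes, by a random colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yi proved a tradeoff between the query cost and the insertion cost of one-dimensional range indexes in the dynamic indexability model. We give a self-contained proof of about one page. We colour the disk blocks at random and compute one expectation. This gives an inequality with a free parameter, and the two branches of the tradeoff are two values of that parameter. The proof uses no reduction, normal form or induction. It also weakens the hypothesis $N\ge 2MB^2$ to $N\ge 2MB$ and sharpens both branches.

## 1. The model and Yi's theorem

Fix a block size $B\ge2$ and a memory size $M\ge1$. We insert $N$ distinct points of the real line, one at a time. After the $t$-th insertion, a *dynamic indexing scheme* holds at most $M$ points in memory and a family $\mathcal B_t$ of *blocks* on disk. A block is a set of at most $B$ of the points inserted so far, and $\mathcal B_0=\emptyset$.

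- The scheme has **access overhead** $A$ if, at all times, the points in any interval are covered by the memory together with at most $A\lceil K/B\rceil$ blocks, where $K$ is the number of these points.
- The scheme has **update cost** $u$ if $\sum_{t=1}^N|\mathcal B_t\,\triangle\,\mathcal B_{t-1}|=uN/B$.

Space is unlimited, a point may lie in many blocks, and the scheme may know the whole insertion sequence in advance. Yi [10] requires blocks of exactly $B$ points and starts counting at $\mathcal B_1$, which is then empty. His schemes are therefore a special case.

Write $\operatorname{Log}x=\ln\max(x,2)$. The main theorem of [10] is the following.

**Yi's theorem.** *Let $N\ge2MB^2$ and let $\alpha>0$ be any constant. On a worst-case insertion sequence, every dynamic indexing scheme satisfies*

$$A\operatorname{Log}(u/A)=\Omega(\log B)\qquad\text{if }A<\alpha\ln B, \tag{Y1}$$

$$u\operatorname{Log}A=\Omega(\log B)\qquad\text{for all }A. \tag{Y2}$$

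Yi writes plain logarithms. The usual truncation is needed because $A$ can equal $1$, and because $u/A$ can be below $1$ when $\alpha$ is large (as for the stepped merge tree in [10, Table 1]). For the first branch, his argument is aimed at the stronger statement

$$u=\Omega\big(A\,B^{\Omega(1/A)}\big)\qquad\text{if }A<\alpha\ln B, \tag{Y3}$$

with constants depending on $\alpha$. This is the form that gives $u=\Omega(\log B)$ whenever $A=O(\log B)$. We prove all three statements, so nothing is lost by the truncation.

## 2. Previous work and what is new

**Previous proofs.** The only proof of the theorem that I know is Yi's [10, 11]. My comparison is with the arXiv text [10]; I have not checked the proof in the journal version [11] against it. That text has four stages:

1. A reduction from indexing to a "ball-shuffling" game.
2. An induction on the cost of the game, which gives (Y2).
3. An exchange argument showing that an optimal strategy never splits a bin.
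4. A recurrence, solved by a double induction in each of two ranges of $A$, which gives (Y3).

The game is close to the classical problem of making static data structures dynamic. Bentley and Saxe [1] proved lower bounds for strategies that always merge the newest components. Mehlhorn [6] showed that such strategies are optimal up to a constant factor, and Mathieu, Rajaraman, Young and Yousefi [5] showed that they are exactly optimal. For these strategies, Wang, Lu and Chen [9] give a short inductive count of merge forests, which they credit to Bulánek, Koucký and Saks. These results could shorten stages 2–4. The resulting proof would still need a reduction, a normal-form theorem and an induction.

**The new result.** We replace all four stages by one inequality, proved directly for the index.

**Theorem 1.** *Let $N\ge2MB$. There is a sequence of $N$ insertions on which every dynamic indexing scheme satisfies, for every real $s>0$,*

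$$A\ln(1+s)+2u\ln(1+1/s)\ \ge\ \ln(B/3). \tag{1}$$

Section 4 deduces (Y1)–(Y3) by substitution. Compared with [10], the result improves in three ways:

- The hypothesis on $N$ is weaker by a factor of $B$.
- In (Y3), the exponent $\Omega(1/A)$ becomes exactly $1/A$.
- In (Y2), $\operatorname{Log}A$ can be replaced by $\operatorname{Log}(A/\ln B)$.

**Credit for the ideas.** The round-robin insertion sequence is Yi's. So is the idea of discarding what is in memory between rounds, although he discards whole groups of points and we discard single points. The colouring is the standard proof of Tuza's set-pair inequality [8], whose unbiased case goes back to Hansel [4]. Comparing what an update writes with what a query reads is a classical viewpoint; see Fredman [3]. The triangular intersection pattern below also occurs in rectangle covers of Young diagrams [2].

The new observation is that an arbitrary indexing scheme already contains such set pairs, so it never has to be turned into a merging process. The proof uses none of the cited results.

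## 3. Proof of Theorem 1

**The insertions.** Take $g=\lceil N/B\rceil$ disjoint intervals. Since $N/B\ge2$, we have $g\le 3N/(2B)$. Insert the points in *rounds*, each of which puts one new point into each interval. There are at most $B$ rounds, and the last may be incomplete.

Call a point *good* if it is not in memory at the start of any round, and let $G$ be the set of good points. Then

$$|G|\ \ge\ N-MB\ \ge\ N/2 .$$

**Two sets of blocks for each point.** Let $U(x)$ be the set of all blocks that are ever on disk and contain $x$. At most $uN/B$ blocks are ever created, and each has at most $B$ points. Hence

$$\sum_x|U(x)|\ \le\ uN .$$

At the start of the round that inserts $x$, the interval of $x$ holds fewer than $B$ points. Choose a set $Q(x)$ of at most $A$ blocks, on disk at that moment, that cover these points together with the memory. Two facts follow.

**(a)** $Q(x)\cap U(x)=\emptyset$, because the blocks of $Q(x)$ existed before $x$ was inserted.

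**(b)** If $x$ is good and $y$ is inserted later into the same interval, then $U(x)\cap Q(y)\ne\emptyset$. Indeed, at the start of $y$'s round, $x$ is in the interval and is not in memory, so some block of $Q(y)$ contains it.

**The colouring.** Colour every block independently, red with probability $p=1/(1+s)$ and blue with probability $q=s/(1+s)$. Say that a good point $x$ *wins* if all of $Q(x)$ is red and all of $U(x)$ is blue.

By (a), $x$ wins with probability $p^{|Q(x)|}q^{|U(x)|}\ge p^Aq^{|U(x)|}$. By (b), each interval has at most one winner, since two winners would make some block both blue and red. So the expected number of winners is at most $g$, and

$$\frac{3N}{2B}\ \ge\ g\ \ge\ p^A\sum_{x\in G}q^{|U(x)|}\ \ge\ p^A\,|G|\,q^{uN/|G|}\ \ge\ \frac N2\,p^Aq^{2u}.$$

The third inequality is AM–GM together with $\sum_x|U(x)|\le uN$. The fourth uses $|G|\ge N/2$. Thus $p^{-A}q^{-2u}\ge B/3$, and taking logarithms gives (1). $\qquad\blacksquare$

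## 4. Deducing Yi's theorem

At the end, at least $N-M\ge N/2$ points are outside memory and must lie in blocks. Hence $A\ge1$ and $u\ge1/2$, and (Y1)–(Y3) are trivial for bounded $B$. Assume $B\ge23$ and put $L=\ln(B/3)$, so that $L\ge2$ and $L\ge\frac12\ln B$.

We make two substitutions in (1), each time using $\ln(1+z)\le z$. With $s=u/A$, the second term of (1) is at most $2A$, so

$$A\,\big(\ln(1+u/A)+2\big)\ \ge\ L. \tag{2}$$

With $s=L/(2A)$, the first term of (1) is at most $L/2$, so

$$u\,\ln(1+2A/L)\ \ge\ L/4. \tag{3}$$

**Proof of (Y1) and (Y2).** For every $z>0$ we have $\ln(1+z)\le2\operatorname{Log}z$ and $2\le3\operatorname{Log}z$. So (2) and (3) give

$$A\operatorname{Log}(u/A)\ \ge\ \frac L5,\qquad\qquad u\operatorname{Log}A\ \ge\ u\operatorname{Log}(2A/L)\ \ge\ \frac L8 .$$

**Proof of (Y3).** Suppose $A<\alpha\ln B$, so that $A<2\alpha L$. By (3), $2uA/L\ge L/4$. Hence $A/u\le 8A^2/L^2\le32\alpha^2$. Now (2) and $A\ge1$ give

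$$(32\alpha^2+1)\,\frac uA\ \ge\ 1+\frac uA\ \ge\ e^{-2}(B/3)^{1/A}\ \ge\ \frac{B^{1/A}}{3e^2}.$$

Therefore

$$u\ \ge\ \frac{A\,B^{1/A}}{3e^2\,(32\alpha^2+1)}. \qquad\blacksquare$$

## 5. Remarks

The proof is complete. The following observations come from the same argument.

**Query cost of the form $q_0+O(K/B)$.** Only queries with fewer than $B$ answers were used. So the bounds apply with $A=q_0+O(1)$, whatever larger queries cost.

**Average and randomized costs.** Let $\bar A=\frac1N\sum_x|Q(x)|$ be the average cost of the $N$ queries in the proof. Applying AM–GM to the terms $p^{|Q(x)|}q^{|U(x)|}$ gives (1) with $2\bar A$ in place of $A$. The insertions and queries are fixed in advance, and the inequality is linear in the two costs. It therefore also holds for the expected costs of a randomized scheme that always answers correctly.

**Ball shuffling.** Yi's auxiliary theorem [10, Theorem 2] also follows. In that game, $n$ balls arrive one at a time and are kept in $t$ bins. Each step empties some bins and distributes their balls, with the new ball, among empty bins. The step costs the number of balls distributed. Let the total cost be $nw$.

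Regard the contents of each newly filled bin as a block, and let $Q(x)$ consist of the nonempty bins just before ball $x$ arrives. Then (a) and (b) hold with a single interval and every ball good, and $\sum_x|U(x)|\le nw$. The colouring gives $n\,p^tq^{w}\le1$, which implies (1) with $(A,u,B)=(t,w,n)$. By Section 4, the total cost is

$$\Omega\!\left(\frac{n\log n}{\operatorname{Log}(t/\ln n)}\right)\ \text{ for all }t,\qquad\qquad \Omega_\alpha\big(t\,n^{1+1/t}\big)\ \text{ for }t<\alpha\ln n .$$

For merging strategies, bounds of this kind are classical [1, 6]. Theorem 1 gives them for arbitrary schemes in Yi's dynamic version of the indexability model [7].
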